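# Disc envelopes and the Riemann–Hilbert problem for Lipschitz almost complex structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertrand and Kuzman's theorem says that the envelope of the Poisson functional on a smooth almost complex manifold is plurisubharmonic. We prove this for Lipschitz structures, and we show that it fails for structures of class $C^\alpha$ when $\alpha<2\sqrt2-2$. Our disc formula also allows an arbitrary continuous 2-form and a constraint on the whole boundary of the disc. The constrained formula answers a question of Lárusson and Poletsky about complex manifolds. The main tool is a solution of the approximate Riemann–Hilbert problem with no exceptional set. It also yields proper pseudoholomorphic discs in all dimensions.

## 1. Introduction

Let $M$ be a smooth manifold with an almost complex structure $J$. Let $\mathbb D$ be the unit disc, $\mathbb T$ its boundary, and $\sigma$ normalized arc length on $\mathbb T$. We use two spaces of discs.

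- $\mathcal O$ consists of the maps $\overline{\mathbb D}\to M$ that extend $J$-holomorphically to a neighbourhood of $\overline{\mathbb D}$. It has the $C^1(\overline{\mathbb D})$ topology.
- For open $W\subset M$, $\mathcal A_W$ consists of the continuous maps $v:\overline{\mathbb D}\to M$ that are $J$-holomorphic in $\mathbb D$ and satisfy $v(\mathbb T)\subset W$. It has the uniform topology.

Let $\omega$ be a continuous real 2-form on $M$, and let $f:W\to[-\infty,\infty)$ be upper semicontinuous (usc). Put
$$R_\omega(v)=\frac1{2\pi}\int_{\mathbb D}\log\frac1{|\zeta|}\,v^*\omega,\qquad H(v)=\int_{\mathbb T}f\circ v\,d\sigma+R_\omega(v),$$
$$E(x)=\inf\{H(v):v\in\mathcal O\cap\mathcal A_W,\ v(0)=x\}.$$
A usc function $u:M\to[-\infty,\infty)$ is *$\omega$-plurisubharmonic* ($\omega$-psh) if
$$u(v(0))\le\int_{\mathbb T}u\circ v\,d\sigma+R_\omega(v)\qquad\text{for all }v\in\mathcal O.$$
By the Riesz formula, this is the condition $dd^c(u\circ v)+v^*\omega\ge0$ on every disc, with $dd^c=\Delta\,dA$. We allow the constant $-\infty$. For $\omega=0$ this is $J$-plurisubharmonicity. If also $W=M$, then $E$ is the Poisson envelope $EP_f$.

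Two discs are *centre-homotopic* if a path in $\mathcal A_W$ with constant centre $v(0)$ joins them. Following [LP], a *$W$-disc structure* is an open cover $(U_\nu)$ of $M$ with continuous maps $\beta_\nu:U_\nu\to\mathcal A_W$, such that $\beta_\nu(x)(0)=x$ and any two of these discs with the same centre are centre-homotopic. The two hypotheses of [LP] are:

**(I)** There is a $W$-disc structure in which one of the $\beta_\nu$ assigns to each $x\in W$ the constant disc.

**(II)** $W$ is connected, and $\mathcal A_W$ has a connected component $\mathcal B$ whose centres cover $M$ and in which discs with the same centre are centre-homotopic.

Condition (I) holds trivially if $W=M$.

### Previous results

*The Poisson envelope.* Plurisubharmonicity of $EP_f$ is due to Poletsky [Po] and Bu–Schachermayer [BS] in $\mathbb C^n$, and to Lárusson–Sigurdsson [LS] and Rosay [R1] on complex manifolds. For $C^\infty$ almost complex structures it is due to Kuzman [Ku] in complex dimension two, and it is the main theorem of Bertrand–Kuzman [BK] in all dimensions.

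*The form $\omega$.* On complex manifolds with $W=M$, Magnússon [Ma] treated closed $\omega$. He also allows certain singular currents, which we do not consider. The case of smooth closed forms was recently used to construct rational curves [LSWZ].

*The boundary constraint.* Lárusson and Poletsky [LP, Theorems 3 and 4] proved the disc formula for $\omega=0$ under (I) or (II), for domains in Stein manifolds. They showed that some hypothesis on $W$ is necessary. They left the case of arbitrary complex manifolds as an open question.

*Attaching discs to tori.* For nonintegrable $J$ this was done in complex dimension two in [CST, ST]. In higher dimensions, [BK, Theorem 5] requires special charts and leaves a small part of the boundary uncontrolled.

### New results

**Theorem A.** *Let $J$ be locally Lipschitz and let $\omega$ be any continuous real 2-form. Suppose that $W=M$, or more generally that (I) or (II) holds. Then $E$ is the largest $\omega$-psh function on $M$ that is $\le f$ on $W$.*

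The theorem of [BK] is the case $J\in C^\infty$, $\omega=0$, $W=M$. The case of integrable $J$ and $\omega=0$ answers the question of [LP] for both of their theorems.

In Theorem A, "Lipschitz" cannot be replaced by "Hölder".

**Theorem B.** *For every $0<\alpha<2\sqrt2-2\approx0.828$ there are an almost complex structure of class $C^\alpha$ on $\mathbb C^3$ and a continuous function $f$ such that $EP_f$ is not usc, and its usc regularization is not $J$-plurisubharmonic.*

We do not settle the exponents $2\sqrt2-2\le\alpha<1$, or the Hölder case in complex dimension two.

**Theorem C (Riemann–Hilbert problem).** *Let $J$ be locally Lipschitz and $v\in\mathcal O$. Let $z\mapsto G_z$ be a continuous map $\mathbb T\to\mathcal O$ with $G_z(0)=v(z)$. Put $r_N=1-N^{-1/2}$. There are discs $h_N\in\mathcal O$ with $h_N(0)=v(0)$ such that, as $N\to\infty$:*

1. $\sup_{|\zeta|\le r_N}\operatorname{dist}(h_N(\zeta),v(\zeta))\to0$;
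2. $\sup_{r_N\le|\zeta|\le1}\operatorname{dist}\big(h_N(\zeta),G_{\zeta/|\zeta|}(\zeta^N)\big)\to0$;
3. $R_\omega(h_N)\to R_\omega(v)+\int_{\mathbb T}R_\omega(G_z)\,d\sigma(z)$ *for every continuous 2-form $\omega$.*

*If $G$ depends continuously on a parameter in a compact metric space, then $h_N$ can be chosen to do so too, with (1) and (2) uniform in the parameter.*

**Theorem D.** *Let $J$ be smooth. Suppose that $M$ has a smooth exhaustion function whose Levi form has at least two positive eigenvalues at every point. Then every $v\in\mathcal O$ is a locally uniform limit on $\mathbb D$ of proper $J$-holomorphic maps $\mathbb D\to M$ with the same centre.*

For integrable $J$, such proper discs are due to Drinovec Drnovšek [Dr]. For nonintegrable $J$, proper discs were constructed in Stein domains of complex dimension two in [CST]. Those discs also have boundary regularity and a prescribed direction, which we do not claim.

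We use no result of [BK]. The proof of Lemma 6 in the arXiv version of [BK] bounds an $L^{2p}$ norm by an $L^p$ norm, which is not valid. Our argument therefore also supplies an independent proof of their theorem.

As in Poletsky's work and in Rosay's approach [R2], we correct an almost holomorphic map of the form $G_\zeta(\zeta^N)$. The linearized equation has a zero-order term of size $N|\zeta|^{N-1}$, which is not a small perturbation. However, its square is dominated by the Laplacian of a function bounded independently of $N$. Hörmander's estimate then absorbs it, in the manner of a Carleman estimate.

### Conventions

Except in Section 6, $J$ is at least locally Lipschitz. Embed $M$ as a closed submanifold of $\mathbb R^m$, with smooth tubular retraction $\pi$. Regard $J(x)$ as an $m\times m$ matrix vanishing on the normal space. Write
$$\bar\partial=\tfrac12(\partial_1+i\partial_2),\qquad \bar\partial_Ju=\tfrac12(\partial_1u+J(u)\partial_2u),$$
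$$v^r(\zeta)=v(r\zeta),\qquad A_r=\{r\le|\zeta|\le1\}.$$

We use standard interior regularity, a consequence of the elliptic $L^p$ and Schauder estimates (see [Si]). Solutions of $\bar\partial_Ju=0$ in $W^{1,4}_{\rm loc}$ are $C^1$, and they are smooth where $J$ is smooth. Locally uniform convergence of solutions implies $C^1_{\rm loc}$ convergence. In particular, for $r<1$ the dilation $v\mapsto v^r$ is continuous from $\mathcal A_M$ to $\mathcal O$.

A bounded linear map $T$ between Banach spaces is *$C$-onto* if every $g$ has a preimage of norm at most $C\|g\|$. Summing a geometric series gives:

$(*)$ If for every $g$ there is $\theta$ with $\|\theta\|\le C\|g\|$ and $\|T\theta-g\|\le\|g\|/2$, then $T$ is $2C$-onto.

## 2. A uniform linear estimate

Fix a finite set $S\subset\mathbb D$. For $0<\varepsilon\le1$ put
$$\delta(\zeta)=1+\varepsilon-|\zeta|,\qquad \mu=1+\varepsilon/\delta^2,\qquad\Omega=\{|\zeta|<1+\varepsilon/2\}.$$
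Constants will never depend on $\varepsilon$. For $z\in\overline{\mathbb D}$, let $\Delta_z$ be the disc with centre $z$ and radius $\delta(z)/8$. The doubled disc $2\Delta_z$ lies in $\Omega$.

Let $Y=L^4(\mathbb D,\mathbb C^m)$ and $X=\{\xi\in W^{1,4}(\mathbb D,\mathbb C^m):\xi|_S=0\}$, with norms
$$\|g\|_Y=\sup_{z\in\overline{\mathbb D}}\varepsilon^{-2}\delta(z)^{5/2}\|g\|_{L^4(\Delta_z\cap\mathbb D)},\qquad \|\xi\|_X=\sup_{\mathbb D}\frac{\delta^2}{\varepsilon^2}|\xi|+\|d\xi\|_Y.$$
For fixed $\varepsilon$ these are equivalent to the usual norms. The bound $|g|\le\varepsilon^2/\delta^3$ implies $\|g\|_Y\le C$. Since $\delta\ge\varepsilon$ and $\delta\mu\le3$ on $\mathbb D$,
$$\|\xi\|_\infty\le\|\xi\|_X,\qquad\|\mu\xi\|_Y\le C\|\xi\|_X.\tag{2.1}$$

For $\ell=\varepsilon,2\varepsilon,4\varepsilon,\dots$, cut each nonempty ring $\mathbb D\cap\{\ell\le\delta<2\ell\}$ into $\lceil1/\ell\rceil$ equal sectors, called *pieces of size $\ell$*. A piece $Q$ has diameter at most $C\ell$ and is covered by boundedly many $\Delta_z$ with $z\in Q$. Hence
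$$\|g\|_{L^4(Q)}\le C\varepsilon^2\ell^{-5/2}\|g\|_Y,\qquad\|g\|_{L^2(Q)}\le C\varepsilon^2\ell^{-2}\|g\|_Y.\tag{2.2}$$

**Lemma 1.** *Let $B:\mathbb D\to\operatorname{End}_{\mathbb R}(\mathbb C^m)$ be measurable with $|B|\le\Lambda\mu$. Then $\bar\partial+B:X\to Y$ is $C$-onto, where $C$ depends only on $\Lambda,S,m$.*

*Proof.* Let $\|g\|_Y=1$, and extend $g$ and $B$ by zero to $\Omega$.

**Step 1: absorbing $B$.** Let $\psi$ be smooth on $\Omega\setminus S$ with $\psi_{\zeta\bar\zeta}>0$, and put
$$\|k\|_\psi^2=\int|k|^2e^{-\psi}/\psi_{\zeta\bar\zeta}.$$
Hörmander's estimate in one variable (see [Be]) gives a linear operator $T$ with $\bar\partial Tk=k$ on $\Omega\setminus S$ and $\int|Tk|^2e^{-\psi}\le\|k\|_\psi^2$.

If $\psi_{\zeta\bar\zeta}\ge4|B|^2$, then $\|BTk\|_\psi\le\frac12\|k\|_\psi$. So $\xi=T(1+BT)^{-1}k$ satisfies
$$\bar\partial\xi+B\xi=k,\qquad\int|\xi|^2e^{-\psi}\le4\|k\|_\psi^2.\tag{2.3}$$

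**Step 2: one piece.** Put $p=(1+\varepsilon)^2-|\zeta|^2$ and $\psi_0=|\zeta|^2+\varepsilon^2p^{-2}$. On $\Omega$ we have $\varepsilon/2<\delta\le p\le4\delta$. Thus $0\le\psi_0\le7$ and
$$(\psi_0)_{\zeta\bar\zeta}\ge1+2\varepsilon^2p^{-4}\ge c\mu^2$$
with an absolute constant $c>0$.

Let $Q$ be a piece of size $\ell$. Let $a_Q$ be the point of modulus $1+\varepsilon+\ell$ on the ray bisecting $Q$. Then $|\zeta-a_Q|\ge\ell+\delta(\zeta)$ on $\Omega$, and $|\zeta-a_Q|\le C\ell$ on $Q$. Take
$$\psi=C_0\psi_0+\frac{\ell^2}{|\zeta-a_Q|^2}-6\log|\zeta-a_Q|+\sum_{s\in S}\big(2\log|\zeta-s|+|\zeta-s|^{1/2}\big).$$
For large $C_0=C_0(\Lambda)$ we have, on $\Omega\setminus S$ and with uniform constants,
$$\psi_{\zeta\bar\zeta}\ge1+4|B|^2+\frac{\ell^2}{|\zeta-a_Q|^4}+\frac1{16}\sum_s|\zeta-s|^{-3/2},$$
$$e^{-\psi}\asymp|\zeta-a_Q|^6\prod_s|\zeta-s|^{-2}.$$

If $\ell$ is below a constant depending on $S$, then $Q$ stays away from $S$, and $e^{-\psi}/\psi_{\zeta\bar\zeta}\le C\ell^8$ on $Q$. Otherwise $\ell\asymp1$, and $e^{-\psi}/\psi_{\zeta\bar\zeta}\le C(1+\sum_s|\zeta-s|^{-1/2})$, which is bounded in $L^2$. In both cases (2.2) gives $\|g1_Q\|_\psi^2\le C\varepsilon^4\ell^4$. By (2.3) there is $\xi_Q$ with $(\bar\partial+B)\xi_Q=g1_Q$ on $\Omega\setminus S$ and
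$$\int_\Omega|\xi_Q|^2|\zeta-a_Q|^6\prod_s|\zeta-s|^{-2}\le C\varepsilon^4\ell^4.\tag{2.4}$$

Points are removable for $L^2$ solutions of $\bar\partial\xi=k\in L^2$, so the equation holds on $\Omega$. By ellipticity $\xi_Q\in W^{1,4}_{\rm loc}(\Omega)$. It is therefore continuous, and (2.4) forces $\xi_Q|_S=0$.

**Step 3: summation.** The finite sum $\xi=\sum_Q\xi_Q$ solves $(\bar\partial+B)\xi=g$. Fix $z\in\overline{\mathbb D}$ and write $\delta=\delta(z)$. By (2.4),
$$\|\xi_Q\|_{L^2(2\Delta_z)}\le C\varepsilon^2\ell^2|z-a_Q|^{-3}.$$
For pieces of size $\ell$, no $a_Q$ is closer to $z$ than $\ell+\delta$, and at most $Ct/\ell$ of them lie within distance $t\ge\ell$. The sum of $|z-a_Q|^{-3}$ over these pieces is thus at most $C\ell^{-1}(\ell+\delta)^{-2}$. Summing over dyadic $\ell$,
$$\|\xi\|_{L^2(2\Delta_z)}\le C\varepsilon^2\sum_\ell\frac{\ell}{(\ell+\delta)^2}\le\frac{C\varepsilon^2}{\delta}.$$
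Since $\delta|B|\le C$ on $2\Delta_z$, the rescaled interior estimate for $\bar\partial$ gives
$$\sup_{\Delta_z}|\xi|+\delta^{1/2}\|d\xi\|_{L^4(\Delta_z)}\le C\big(\delta^{-1}\|\xi\|_{L^2(2\Delta_z)}+\delta^{1/2}\|g\|_{L^4(2\Delta_z)}\big)\le\frac{C\varepsilon^2}{\delta^2}.$$
Hence $\|\xi\|_X\le C$. ∎

## 3. Correcting almost holomorphic maps

For Lipschitz $J$, the operator $\bar\partial_J$ need not be differentiable. We use a variant of Ekeland's inverse function argument [Ek].

**Lemma 2.** *Let $\Phi$ map a closed ball $\{\|\xi\|\le\eta\}$ of a Banach space to another Banach space. Suppose that $\Phi$ is a uniform limit of $C^1$ maps $\Phi_k$ whose differentials are $C$-onto on this ball. If $\kappa=\|\Phi(0)\|<\eta/(6C)$, then $\Phi$ has a zero of norm at most $6C\kappa$.*

*Proof.* Assume $\kappa>0$, and pass to a subsequence with $\sup\|\Phi_k-\Phi\|\le2^{-k}\kappa$ for $k\ge1$. Starting from $\xi_0=0$, we construct zeros $\xi_k$ of $\Phi_k$ with $\|\xi_k-\xi_{k-1}\|\le6C2^{-k}\kappa$. Their limit is the required zero.

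Given $\xi_{k-1}$, we have $\|\Phi_k(\xi_{k-1})\|\le3\cdot2^{-k}\kappa$. Ekeland's variational principle gives $\xi_k$ with $\|\xi_k-\xi_{k-1}\|\le2C\|\Phi_k(\xi_{k-1})\|$ and
$$\|\Phi_k(\xi)\|\ge\|\Phi_k(\xi_k)\|-\|\xi-\xi_k\|/(2C)$$
throughout the ball. The point $\xi_k$ is interior. Choose $\theta$ with $\Phi_k'(\xi_k)\theta=-\Phi_k(\xi_k)$ and $\|\theta\|\le C\|\Phi_k(\xi_k)\|$. Taking $\xi=\xi_k+t\theta$ and letting $t\downarrow0$ gives $\|\Phi_k(\xi_k)\|\le\frac12\|\Phi_k(\xi_k)\|$. So $\Phi_k(\xi_k)=0$. ∎

**Proposition 3.** *Given a compact $K\subset M$, a number $\Lambda$ and a finite $S\subset\mathbb D$, there are $\kappa_0,C>0$ with the following property for all $0<\varepsilon\le1$. If $\varphi:\overline{\mathbb D}\to K$ is $C^1$ and*
$$|d\varphi|\le\Lambda\mu,\qquad\|\bar\partial_J\varphi\|_Y\le\kappa\le\kappa_0,$$
*then there is a $J$-holomorphic $u\in W^{1,4}(\mathbb D,M)$ with $u=\varphi$ on $S$ and $\|u-\varphi\|_X\le C\kappa$.*

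*Suppose that such maps $\varphi_p$ depend continuously in $C^1$ on $p$ in a compact metric space $P$. Then $u_p$ can be chosen continuous in $W^{1,4}$, with $u_p=\varphi_p$ whenever $\varphi_p$ is $J$-holomorphic.*

*Proof.* Let $\eta>0$ be small. It will be fixed below, and until then constants do not depend on it. Mollifying $J\circ\pi$ gives a smooth matrix function $I$ with $|I-J|\le\eta$ and $|I|+|dI|\le C$ on $K$. For $x$ near $K$ and small $\xi\in\mathbb C^m$, put
$$y=x+\operatorname{Re}\xi+I(x)\operatorname{Im}\xi,\qquad\Gamma(x,\xi)=\pi(y).$$
The partial differential $\Gamma_\xi:\mathbb C^m\to T_\Gamma M$ has the right inverse
$$\Theta=\big(d\pi(y)|_{T_\Gamma M}\big)^{-1}:T_\Gamma M\to T_\Gamma M\subset\mathbb R^m\subset\mathbb C^m.$$
For $u=\Gamma(\varphi,\xi)$, the chain rule gives $\bar\partial_Ju=\Gamma_\xi\Phi(\xi)$, where
$$\Phi(\xi)=\bar\partial\xi+a(\zeta,\xi)\partial_2\xi+b(\zeta,\xi),$$
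$$a=\tfrac12\Theta\big(J(\Gamma)\Gamma_\xi-\Gamma_\xi\, i\big),\qquad b=\tfrac12\Theta\big(\Gamma_x\partial_1\varphi+J(\Gamma)\Gamma_x\partial_2\varphi\big).$$
At $\xi=0$, the map $\Gamma_\xi$ would be complex linear if $I$ were equal to $J$. Hence, for $\xi$ in a fixed small ball,
$$|a|\le C(\eta+|\xi|),\quad\operatorname{Lip}_\xi a\le C,\quad\operatorname{Lip}_\xi b\le C\mu,\quad b(\zeta,0)=\bar\partial_J\varphi.\tag{3.1}$$

Mollify $a$ and $b$ in $\xi$, and add a function of $\zeta$ to restore the value $b(\zeta,0)$. This gives $a_k\to a$ and $b_k\to b$ uniformly, smooth in $\xi$ and satisfying (3.1). The corresponding maps $\Phi_k$ are $C^1$ on $\{\|\xi\|_X\le\eta\}$. For fixed $\varepsilon$ they converge uniformly to $\Phi$ there. Their differentials are
$$\Phi_k'(\xi)\theta=\big[\bar\partial\theta+(d_\xi b_k)\theta\big]+\big[a_k\partial_2\theta+((d_\xi a_k)\theta)\partial_2\xi\big].$$
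By Lemma 1 the first bracket is $C_1$-onto, with $C_1$ independent of $\eta,k,\varepsilon$. By (2.1) and (3.1), the second bracket has operator norm at most $C_2\eta$. Fix $\eta\le1/(2C_1C_2)$. By $(*)$, the differential $\Phi_k'(\xi)$ is $2C_1$-onto.

Lemma 2 now gives a zero $\xi$ of $\Phi$ with $\|\xi\|_X\le C\kappa$. For $u=\Gamma(\varphi,\xi)$ we have $|u-\varphi|\le C|\xi|$ and $|du-d\varphi|\le C(|d\xi|+\mu|\xi|)$. So (2.1) proves the first assertion.

For families, let $P_0=\{p:\bar\partial_J\varphi_p=0\}$. Use the Banach spaces of continuous maps $P\to X$ and $P\to Y$ that vanish on $P_0$. The maps $\Phi$ and $\Phi_k$ act between these spaces, and the operators $\Phi_{k,p}'(\xi_p)$ are norm-continuous in $p$.

Given a right-hand side $g$, solve the linear equation at each $p$, taking the solution $0$ on $P_0$. Each solution has error at most $\|g\|/2$ at nearby parameters. Combine finitely many of them by a partition of unity, using neighbourhoods disjoint from $P_0$ for points outside $P_0$. By $(*)$ the differentials are $4C_1$-onto, and Lemma 2 applies again. ∎

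## 4. Proof of Theorem C

Let $\eta>0$ be small. Choose a smooth $g:\mathbb T\times\overline{\mathbb D}\to\mathbb R^m$ with $g(z,0)=0$, such that $g(z,\tau)$ and its first $\tau$-derivatives are within $\eta$ of those of $G_z(\tau)-v(z)$. To obtain $g$, dilate slightly in $\tau$, convolve, and subtract the value at $\tau=0$.

Below, $C$ is independent of $\eta$ and $N$, and $N$ is large depending on $\eta$. Write $z=\zeta/|\zeta|$ and $\nu=N|\zeta|^{N-1}$. Put
$$y(\zeta)=v(\zeta)+g(z,\zeta^N),\qquad\varphi=\pi\circ y.$$
The map $y$ is $C^1$, including at $0$, and
$$|y-v|\le C|\zeta|^N,\qquad|y-G_z(\zeta^N)|\le C(\eta+1-|\zeta|).\tag{4.1}$$
At each point one of these bounds is small. So $\varphi$ is defined, takes values in a fixed compact set, and also satisfies (4.1).

Let $L(\zeta)=dG_z(\zeta^N)\circ(N\zeta^{N-1})$. This is a complex linear map $\mathbb C\to T_{G_z(\zeta^N)}M$ with $|L|\le C\nu$. Since $g(z,0)=0$, differentiating $g$ in its first variable contributes at most $C_\eta|\zeta|^{N-1}\le\eta\nu$ to $dy$. Hence $|dy-dv-L|\le C\eta\nu$.

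Now use (4.1) to compare $d\pi(y)$ and $J(\varphi)$ with their values at $v(\zeta)$ when they act on $dv$, and with their values at $G_z(\zeta^N)$ when they act on $L$. This gives
$$|d\varphi-dv-L|+|\bar\partial_J\varphi|\le C(\eta+1-|\zeta|)\nu.\tag{4.2}$$

Take $\varepsilon=1/N\le\eta$ and put $t=N(1-|\zeta|)$. Then $\delta=\varepsilon(1+t)$ and $\nu\le Ne^{-t/2}$. So $|d\varphi|\le C\mu$, and the right side of (4.2) is at most
$$C\eta N(1+t)e^{-t/2}\le C\eta\,\varepsilon^2/\delta^3.$$
Proposition 3, with $S=\{0\}$, gives a $J$-holomorphic $h_N$ with $h_N(0)=v(0)$ and
$$\|h_N-\varphi\|_\infty+\|dh_N-dv-L\|_Y\le C\eta.\tag{4.3}$$
Let $\eta=\eta_N\to0$ sufficiently slowly. Since $r_N^N\to0$, statements (1) and (2) follow from (4.1).

For (3), let $d\lambda=\frac1{2\pi}\log(1/|\zeta|)\,dA$. We claim that $\|F\|_{L^2(\lambda)}\le C\|F\|_Y$. On a piece of size $\ell\le1/8$ the density of $\lambda$ is at most $C\ell$. By (2.2), all pieces of that size together contribute at most $C(\varepsilon/\ell)^4\|F\|_Y^2$, and this is summable in $\ell$. The boundedly many remaining pieces are handled by Cauchy–Schwarz and the $L^4$ bound in (2.2). This proves the claim.

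Hence $dh_N-dv-L\to0$ in $L^2(\lambda)$. Also $\int\nu^2d\lambda=1/4$, and
$$\int_{|\zeta|\le r_N}|L|^2d\lambda\to0,\qquad\int_{A_{r_N}}|dv|^2d\lambda\to0.$$
Write $G_z^*\omega=q(z,\tau)\,dA(\tau)$, where $q$ is continuous. By (1), (2) and the continuity of $\omega$,
$$R_\omega(h_N)=R_\omega(v)+\int_{\mathbb D}q(z,\zeta^N)\nu^2\,d\lambda+o(1).$$
The substitution $s=|\zeta|^N$ turns the last integral into
$$\int_0^1s\log\frac1s\int_{\mathbb T}q(z,sz^N)\,d\sigma(z)\,ds.$$
For every continuous $k$ on $\mathbb T^2$,
$$\int k(z,z^N)\,d\sigma(z)\to\iint k\,d\sigma\,d\sigma,\tag{4.4}$$
as one checks on trigonometric monomials. Dominated convergence now gives (3).

Finally, replace each $h_N$ by a dilation close to it in $W^{1,4}$, so that $h_N\in\mathcal O$. The construction of $\varphi$ is continuous and uniform in a compact parameter. The parametric statement therefore follows from that of Proposition 3. ∎

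Suppose in addition that every $G_z$ lies in $\mathcal A_W$. Then $h_N\in\mathcal A_W$ for large $N$, by (2). Approximate $f$ from above by continuous functions on a compact neighbourhood in $W$ of $\bigcup_zG_z(\mathbb T)$. Using (2), (3) and (4.4), we obtain
$$\limsup_{N\to\infty}H(h_N)\le R_\omega(v)+\int_{\mathbb T}H(G_z)\,d\sigma(z).\tag{4.5}$$

## 5. Proof of Theorem A

We follow the scheme of [Po] and [LP], with Theorem C and the next lemma replacing the linear structure of $\mathbb C^n$. Note that $H$ is usc on $\mathcal O\cap\mathcal A_W$.

**Lemma 4.**

(a) *Let $v\in\mathcal O$, $\zeta_0\in\overline{\mathbb D}$ and $x_0=v(\zeta_0)$. There is a continuous family $v_x\in\mathcal O$, for $x$ near $x_0$, with $v_x(\zeta_0)=x$ and $v_{x_0}=v$.*

(b) *Let $\gamma_0,\gamma_1\in\mathcal A_W$ be centre-homotopic. Any $u_0,u_1$ sufficiently close to $\gamma_0,\gamma_1$ are joined by a path in $\mathcal A_W$, which has constant centre if $u_0(0)=u_1(0)$. The path can be chosen continuously for compact families of pairs. In particular, the components of $\mathcal A_W$ are open.*

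*Proof.* In both parts we use Proposition 3 with $\varepsilon=1$.

(a) Take $R>1$ close to $1$. Correct the family $\pi(v(R\zeta)+x-x_0)$ with $S=\{\zeta_0/R\}$, and dilate by $1/R$.

(b) Let $\gamma_t$ be the given homotopy. Fix $r<1$ with $\gamma_t(A_r)\subset W$ for all $t$. Dilations join $u_i$ to $u_i^r$ in $\mathcal A_W$. The maps
$$\varphi_t=\pi\big(\gamma_t^r+(1-t)(u_0^r-\gamma_0^r)+t(u_1^r-\gamma_1^r)\big)$$
are uniformly $C^1$-close to $\gamma_t^r$. They join $u_0^r$ to $u_1^r$, and their centres are $\pi((1-t)u_0(0)+tu_1(0))$. Correct them with $S=\{0\}$. This leaves the endpoints and the centres unchanged, and keeps the boundaries in $W$. ∎

Under (II), Lemma 4 provides a $W$-disc structure with values in $\mathcal B$. So in either case we have a $W$-disc structure $(\beta_\nu)$. Let $\mathcal C_x$ be the set of discs in $\mathcal O\cap\mathcal A_W$ that are centre-homotopic to the discs $\beta_\nu(x)$. It is nonempty, by dilation. Put
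$$F(x)=\inf_{\mathcal C_x}H.$$
By Lemma 4, each disc in $\mathcal C_{x_0}$ belongs to a continuous family $v_x\in\mathcal C_x$ defined near $x_0$. Thus $F:M\to[-\infty,\infty)$ is usc.

### Step 1. The main inequality

We claim that for every $v\in\mathcal O$,
$$E(v(0))\le\int_{\mathbb T}F\circ v\,d\sigma+R_\omega(v).\tag{5.1}$$

Let $F_1>F\circ v$ be a continuous function on $\mathbb T$, and let $\eta>0$. By compactness, divide $\mathbb T$ into closed arcs $I_j$ with continuous families $G^j_z\in\mathcal C_{v(z)}$, defined near $I_j$, such that $H(G_z^j)<F_1(z)$.

On a closed arc around the common endpoint of $I_j$ and $I_{j+1}$, Lemma 4(b) gives centre homotopies from $G_z^j$ to $G_z^{j+1}$, continuous in $z$. Run through these homotopies as $z$ crosses a short transition arc. We obtain a continuous $G:\mathbb T\to\mathcal A_W$ with $G_z(0)=v(z)$. Its values lie in a compact set $\mathcal K\subset\mathcal A_W$ that does not depend on the lengths of the transition arcs.

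Fix $r<1$ so close to $1$ that dilation by $r$ maps $\mathcal K$ into $\mathcal A_W$, and $H((G_z^j)^r)<F_1(z)$ on each $I_j$. The image of $\mathcal K$ under this dilation is compact in $\mathcal O$, so $H$ is bounded above on it. For short enough transition arcs, therefore,
$$\int H((G_z)^r)\,d\sigma\le\int F_1\,d\sigma+\eta.$$
By (4.5), $E(v(0))\le R_\omega(v)+\int F_1\,d\sigma+\eta$. Taking the infimum over $F_1$ and $\eta$ proves (5.1).

### Step 2. $F\le f$ on $W$

Under (I) this follows from the constant discs. Assume (II). We first show that the nonempty set
$$Z=\{g(1):g\in\mathcal B\cap\mathcal O\}$$
equals $W$.

Let $V$ be a sufficiently small coordinate ball around a point of $W$. For $x,x'\in\overline V$, apply Proposition 3 to $\pi(x+2\operatorname{Re}\zeta\,(x'-x))$, with $\varepsilon=1$ and $S=\{0,\frac12\}$. After dilation by $\frac12$ we get a continuous family $k_{x,x'}\in\mathcal O$ of discs lying entirely in $W$, with $k_{x,x'}(0)=x$ and $k_{x,x'}(1)=x'$.

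Suppose $g\in\mathcal B\cap\mathcal O$ and $g(1)\in V$. Take a continuous $\chi:\mathbb T\to[0,1]$ supported in $g^{-1}(V)$ with $\chi(1)=1$. Apply Theorem C to $g$ and
$$G_z(\tau)=k_{g(z),x'}(\chi(z)\tau),$$
with constant discs where $\chi=0$, and with parameter $x'\in\overline V$.

For large $N$ the resulting discs $h_{N,x'}$ lie in $\mathcal B$. Indeed, their dilations by factors in $[r_N,1]$ belong to $\mathcal A_W$, and the dilation by $r_N$ is close to $g$. Moreover $h_{N,x'}(1)\to x'$ uniformly on $\overline V$. By Brouwer degree, every point of $V$ equals some $h_{N,x'}(1)$. Thus $V\subset Z$ whenever $V$ meets $Z$. Since $W$ is connected, $Z=W$.

Now let $p\in W$, and write $p=g(1)$ with $g\in\mathcal B\cap\mathcal O$. Lemma 4(a) gives discs $g_x\in\mathcal B\cap\mathcal O$ with $g_x(1)=x$, for $x$ near $p$. By degree again, as $a\uparrow1$ there are $x_a\to p$ with $g_{x_a}(a)=p$. The disc
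$$v_a(\zeta)=g_{x_a}\Big(\frac{\zeta+a}{1+a\zeta}\Big)$$
lies in $\mathcal B$ and has centre $p$, so $v_a\in\mathcal C_p$. Harmonic measure at $a$ concentrates at $1$, which gives $\limsup\int f\circ v_a\,d\sigma\le f(p)$. Also
$$|R_\omega(v_a)|\le C\int_{\mathbb D}\log\Big|\frac{1-a\zeta}{\zeta-a}\Big|\,dA=\frac{C\pi}2(1-a^2)\to0.$$
Hence $F(p)\le f(p)$.

### Step 3. Conclusion

By definition, every $\omega$-psh function that is $\le f$ on $W$ is $\le E$ on $M$.

Suppose first that $W=M$. Dilation shows that all discs with the same centre are centre-homotopic, so $E=F$. Thus $E$ is usc, is $\le f$, and is $\omega$-psh by (5.1). This proves the theorem for $W=M$.

In general, apply this case to the usc function $F$ on $M$. Its unconstrained envelope $E'$ is $\omega$-psh, and $E'\le F\le f$ on $W$. Hence $E'\le E$. Inequality (5.1) says that $E\le E'$. So $E=E'$, which proves the theorem. ∎

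## 6. Proof of Theorem B

The equation $w_{\bar\zeta}=|w|^\alpha$ was used in [IPR] and [CP] to disprove upper semicontinuity of the Kobayashi–Royden pseudonorm. We add a holomorphic variable, which prevents nearby discs from entering the singular curve except at isolated points.

On $\mathbb C^3$, with coordinates $(z,w,s)$, put $q=|w|^2+|s|^2$. Let $J$ have the $(1,0)$-forms
$$dz,\qquad ds,\qquad dw-q^{\alpha/2}d\bar z.$$
This structure is $C^\alpha$, and it is smooth where $q\ne0$. A disc is $J$-holomorphic exactly when $z$ and $s$ are holomorphic and $w_{\bar\zeta}=q^{\alpha/2}\,\overline{z'}$.

Put $\beta=1-\alpha$. Along such a disc, at a point where $s\ne0$, write $a=w_\zeta$ and $b=q^{\alpha/2}z'$. Then
$$q_\zeta=\bar wa+wb+\bar ss',\qquad w_{\zeta\bar\zeta}=\frac{\alpha}{2q}\,\bar b\,q_\zeta.$$
Hence $(q^\beta)_{\zeta\bar\zeta}=\beta q^{-\alpha}Q$, where
$$Q=|a|^2+|b|^2+|s'|^2+\frac\alpha q\Big(\operatorname{Re}(\overline{wb}\,q_\zeta)-|q_\zeta|^2\Big).$$
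The terms that do not involve $s'$ are
$$|a|^2+|b|^2-\frac\alpha q\Big(|w|^2|a|^2+\operatorname{Re}(\bar w^2a\bar b)\Big)\ge(1-\alpha)|a|^2-\alpha|a||b|+|b|^2.$$
The form on the right is positive definite when $\alpha^2<4(1-\alpha)$, that is, when $\alpha<2\sqrt2-2$. The other terms of $Q$ are bounded by $C|s'|(|a|+|b|+|s'|)$. So $Q\ge c_1|b|^2-C_1|s'|^2$, with positive constants depending only on $\alpha$. Since $q\ge|s|^2$,
$$(q^\beta)_{\zeta\bar\zeta}\ge\beta c_1|z'|^2-\beta C_1|s|^{-2\alpha}|s'|^2.$$

Also $(|s|^{2\beta})_{\zeta\bar\zeta}=\beta^2|s|^{-2\alpha}|s'|^2$. Therefore the continuous function
$$f=q^\beta+\frac{C_1}\beta|s|^{2\beta}-\beta c_1|z|^2$$
is subharmonic along every $J$-holomorphic disc, away from the zeros of $s$.

If $s(0)\ne0$, these zeros are isolated, and hence removable for a continuous subharmonic function. So $EP_f=f$ on the dense set $\{s\ne0\}$. Since $EP_f\le f$ everywhere, the usc regularization of $EP_f$ is $f$.

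On the other hand, the discs $\zeta\mapsto(R\zeta,0,0)$ are $J$-holomorphic, and along them $f=-\beta c_1R^2|\zeta|^2$. Thus $f$ is not $J$-plurisubharmonic, and $EP_f(0)=-\infty<0=f(0)$. ∎

## 7. Proof of Theorem D

Now $J$ is smooth and $\dim_{\mathbb R}M=2n$. The Levi form of a function $g$ is $\mathcal L_g(e)=-d(dg\circ J)(e,Je)$. In any local coordinates,
$$\mathcal L_g(e)=\operatorname{Hess}g(e,e)+\operatorname{Hess}g(Je,Je)+O(|dg||e|^2).\tag{7.1}$$
If $\varphi$ is smooth and $\bar\partial_J\varphi(\tau)=O(|\tau|^2)$, then pulling back $dg\circ J$ gives $\Delta(g\circ\varphi)(0)=\mathcal L_g(\partial_1\varphi(0))$.

For open sets $U'\subset U$, write $U\rightsquigarrow U'$ if the following holds. Whenever $v\in\mathcal O$, $r<1$ and $v(A_r)\subset U$, the disc $v$ can be approximated uniformly on $\{|\zeta|\le r\}$ by discs $h\in\mathcal O$ with
$$h(0)=v(0),\qquad h(A_r)\subset U,\qquad h(\mathbb T)\subset U'.$$
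Such steps can be composed. Performing a later step with $r$ closer to $1$ preserves the earlier condition on $A_r$.

**Lemma 5.** *Let $g$ be a smooth exhaustion function. Suppose that on $\{a\le g\le b\}$ we have $dg\ne0$ and $\mathcal L_g$ has at least two positive eigenvalues. Then $\{g>a\}\rightsquigarrow\{g>b\}$.*

*Proof.* Choose $b<b_1<b_2$ so that the hypotheses hold on $K=\{a\le g\le b_2\}$. Fix a Hermitian metric. There is $c>0$ such that, for each $x\in K$, the complex hyperplane $\ker dg_x\cap J\ker dg_x$ contains unit vectors $e$ with $\mathcal L_g(e)>8c$.

For each $x$, these vectors form a path-connected set, since it deformation retracts onto the unit sphere of a nonzero complex subspace. Together these sets form an open subset of the sphere bundle. So $e$ can be chosen continuously along any arc or loop in $K$.

For $(x,e)$ in the closure of this set, put
$$\varphi(\tau)=\pi(x+\tau e+|\tau|^2e_1+\bar\tau^2e_2+\tau^2e_3),$$
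using complex multiplication in $(T_xM,J)$. The vectors $e_1,e_2$ contribute $\tau e_1+2\bar\tau e_2$ to the linear part of $\bar\partial_J\varphi$. Choose them so that this linear part vanishes. Since $dg\neq0$, we can then choose $e_3$ to cancel the harmonic quadratic part of $g\circ\varphi$. These choices can be made continuously in $(x,e)$, and they give
$$g(\varphi(\tau))=g(x)+\tfrac14\mathcal L_g(e)|\tau|^2+O(|\tau|^3).$$

For small $t$, the map $\tau\mapsto\varphi(2t\tau)$ has $\bar\partial_J$ of size $O(t^3)$. Apply Proposition 3 with $\varepsilon=1$ and $S=\{0\}$, and dilate by $\frac12$. We get a continuous family $k_{x,e}\in\mathcal O$ with centres $x$ and
$$g(k_{x,e}(\tau))\ge g(x)+2ct^2|\tau|^2-Ct^3.$$

Given $v$, let $m_0=\min_{\mathbb T}g\circ v>a$. Fix $t$ with $Ct^3<\min(ct^2,\,m_0-a,\,b_1-b)$. Take a cutoff $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,b_1]$ and supported in $(-\infty,b_2)$. Set
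$$G_z(\tau)=k_{v(z),e(z)}\big(\chi(g(v(z)))\tau\big),$$
with constant discs where the cutoff vanishes.

All these discs lie in $\{g>a\}$. On their boundaries, $g\ge\min(m_0+ct^2,\,b_1-Ct^3)$. Theorem C gives an approximating disc $h$ with $h(A_r)\subset\{g>a\}$ and
$$\min_{\mathbb T}g\circ h>\min(m_0+ct^2/2,\,b).$$
Finitely many repetitions, with the same $t$, finish the proof. ∎

**Lemma 6.** *Let $\Sigma\subset M$ be a submanifold of real codimension at least two. Every $v\in\mathcal O$ is a uniform limit of discs in $\mathcal O$ with the same centre whose boundaries miss $\Sigma$.*

*Proof.* Work with $W^{1,4}$ maps on a slightly larger disc, with fixed centre. In a complex trivialization of $v^*TM$, the linearization of $\bar\partial_J$ at $v$ is $\bar\partial+B$ with $B$ bounded. By Lemma 1, after rescaling, it is onto even on the sections that also vanish at a given $z\in\mathbb T$.

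Thus the $J$-holomorphic maps with centre $v(0)$ form a Banach manifold near $v$, on which evaluation at each $z\in\mathbb T$ is a submersion at $v$. By compactness of $\mathbb T$ and interior regularity, there is a finite-dimensional submanifold $\mathcal P\ni v$ such that evaluation $\mathcal P\times\mathbb T\to M$ is a smooth submersion. The preimage of $\Sigma$ has dimension less than $\dim\mathcal P$. Its projection to $\mathcal P$ therefore has measure zero. ∎

After a small perturbation in the fine $C^2$ topology, the given exhaustion function $\rho$ is Morse with distinct critical values. We claim that
$$\{\rho>a\}\rightsquigarrow\{\rho>b\}\qquad\text{for all }a<b.\tag{7.2}$$
By Lemma 5, it suffices to treat the case where $b=c$ is a critical value and $[a,c)$ contains no critical value. We adapt the method for crossing critical levels from [Fo, DF].

Choose Morse coordinates with $\rho=c-|x|^2+|y|^2$. There are at least two $y$-coordinates. Otherwise the $x$-space would contain a complex subspace of dimension $n-1$, on which $\mathcal L_\rho<0$ by (7.1).

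Let $\eta$ and $t_1<c-a$ be small and positive. For sufficiently small $t_0>0$ there is a smooth $\lambda:[0,\infty)\to[0,1]$ with
$$\lambda=1\text{ on }[0,t_0],\qquad\lambda=0\text{ on }[t_1,\infty),\qquad|t\lambda'(t)|\le\eta.$$
Put $k(t)=\int_0^t\lambda$. Let $\chi(y)\in[0,1]$ be a cutoff equal to $1$ for $|y|^2\le3t_1$ and to $0$ for $|y|^2\ge4t_1$. Define
$$g=\rho+\chi\,k(|x|^2)+(1-\chi)k(t_1)$$
in the box $\{|x|^2\le t_1,\ |y|^2\le4t_1\}$, and $g=\rho+k(t_1)$ outside it. Then $g$ is smooth and $\rho\le g\le\rho+t_1$.

In the part of the box where $|y|^2\ge3t_1$, we have $g\ge c+2t_1$. In the rest of the box, $g=\rho+k(|x|^2)$. There (7.1) gives $\mathcal L_g\ge\mathcal L_\rho-C(\eta+\sqrt{t_1})$, and every critical point of $g$ has $y=0$, hence $g\le c$. So, for small $\eta$ and $t_1$, Lemma 5 applies to $g$ on $[c',c+t_1]$ for every $c'\in(c,c+t_1)$.

Let $\Sigma=\{y=0\}$ in the chart. We have $g-\rho\ge\min(|x|^2,t_0)$ in the box, and $g-\rho\ge t_0$ outside it. Hence
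$$\{\rho>c-t_0\}\setminus\Sigma\subset\{g>c\}\subset\{\rho>a\},\qquad\{g>c+t_1\}\subset\{\rho>c\}.$$
First push the boundary into $\{\rho>c-t_0\}$ by Lemma 5. Then move it off $\Sigma$ by Lemma 6. Finally push it into $\{g>c+t_1\}$ by Lemma 5 applied to $g$. This proves (7.2).

Now let $v_0=v$, $r_0<1$, $\eta>0$ and $a<\min\rho$. By (7.2), choose inductively $r_j\uparrow1$ and $v_j\in\mathcal O$ with centre $v(0)$ such that

- $|v_{j+1}-v_j|+|\rho\circ v_{j+1}-\rho\circ v_j|<2^{-j-1}\eta$ on $\{|\zeta|\le r_j\}$;
- $\rho\circ v_{j+1}>a+j$ on $A_{r_j}$;
- $\rho\circ v_{j+1}>a+j+1$ on $A_{r_{j+1}}$.

The limit $u:\mathbb D\to M$ is $J$-holomorphic, has centre $v(0)$, and is $\eta$-close to $v$ on $\{|\zeta|\le r_0\}$. On $\{r_j\le|\zeta|\le r_{j+1}\}$ it satisfies $\rho\circ u>a+j-\eta$. Hence $u$ is proper. ∎
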